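\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tG}{\widetilde{\Gamma}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{Quantization of symplectic abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gurevich and Hadani attached a canonical Hilbert space to a symplectic vector space over a finite field of odd characteristic. We extend their strong Stone--von Neumann theorem to every second countable locally compact symplectic abelian group. In this generality the eighth tensor power of the Heisenberg representation has a canonical model, so the Weil representation lifts to an eightfold cover. The exponent $8$ is optimal. For finite groups, including those of even order, we determine the least exponent in every case. As an application, we answer a form of Kazhdan's question on canonical vector spaces for unipotent groups over finite fields, in all characteristics.
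\end{abstract}

\maketitle

\section{Introduction}

The Stone--von Neumann theorem determines the Hilbert space of a linear quantum system up to an isomorphism, and determines that isomorphism only up to a scalar. To turn quantization into a functor one has to remove this scalar. Gurevich and Hadani \cite{GH1} did so for symplectic vector spaces over finite fields of odd characteristic. In Weil's original setting of locally compact abelian groups \cite{We}, the scalar cannot always be removed. We determine how much of it can.

\subsection{Main results}

Let $\T$ be the circle group. A \underline{Heisenberg group} is a second countable locally compact central extension
\[
1\to\T\to H\to V\to0
\]
of an abelian group $V$, whose commutator pairing $\omega$ identifies $V$ with its Pontryagin dual. Isomorphisms of Heisenberg groups are required to be the identity on $\T$. A \underline{symmetry} of $H$ is an automorphism $\sigma$ which induces $-1$ on $V$.

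The group $\Aut(H,\sigma)$ of automorphisms commuting with $\sigma$ acts projectively on the Heisenberg representation. We call the order of the resulting class in $H^2(\Aut(H,\sigma),\T)$ the \underline{anomaly} and denote it by $d(H,\sigma)$. Automorphism groups and their covers are treated as abstract groups throughout. The anomaly is the least $d$ for which the $d$-th tensor power of the Heisenberg representation has a model depending functorially on $(H,\sigma)$; see \S\ref{can_sub}.

\subsubsection{The strong Stone--von Neumann theorem}

\begin{theorem}\label{A}
For every Heisenberg group $H$ and every symmetry $\sigma$, the anomaly $d(H,\sigma)$ divides $8$. Hence the oriented models $\cH_L$ of the Heisenberg representation (\S\ref{can_sub}) carry a natural system of intertwiners
\[
T_{M,L}:\cH_L^{\otimes8}\to\cH_M^{\otimes8},\qquad T_{N,M}\circ T_{M,L}=T_{N,L}.
\]
\end{theorem}

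\begin{remark}
Weil \cite{We} obtained a double cover over local fields and ad\`eles. For finite $V$, the bound $8$ is due to Polishchuk \cite[\S\S1--2]{Po}, who works with finite group schemes. Theorem \ref{A} removes the finiteness assumption, and the next theorem shows that the bound is attained.
\end{remark}

\subsubsection{The anomaly of a finite group}

Let $V$ be finite. Its $2$-primary part is $\bigoplus_{i=1}^n(\Z/2^{k_i})^2$ with $1\le k_1\le\dots\le k_n$. Put $k_0=0$ and $n_k=\#\{i\ge1:k_i=k\}$.

A symmetry is \underline{total} if it fixes every element lying over the $2$-torsion subgroup $V[2]$. A total symmetry $\sigma_0$ exists, and $(V,\omega)$ determines $(H,\sigma_0)$ up to isomorphism. Any symmetry has the form $\sigma=\Ad(v)\sigma_0$. Its \underline{level} $\ell$ is defined by letting $2^\ell$ be the least order of an element of $v+2V$. Thus $\ell=0$ exactly when $\sigma$ is total.

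\begin{theorem}\label{B}
For finite $V$, the anomaly $d=d(H,\sigma)$ is as follows.
\begin{itemize}
\item Level $0$. If $k_i-k_{i-1}\ge2$ for all $i\geq1$, then $d=1$. If the sequence $k_1,k_2,\dots$ begins with $1,2,\dots,r,r$ for some $r\ge1$, then $d=4$. Otherwise $d=2$.
\item Level $1$. If $n_1=1$, $n_2=0$ and $n_3\le1$, then $d=2$. If $n_2\ge2$, then $d=8$. Otherwise $d=4$.
\item Level $2$. If $n_3=0$, $n_4\le1$, and either $n_2=1$ or $(n_1,n_2)=(0,2)$, then $d=4$. Otherwise $d=8$.
\item Level $3$. If $n_1\le1$, $n_3=1$, $n_6\le1$ and $n_2=n_4=n_5=0$, then $d=4$. Otherwise $d=8$.
\item Level at least $4$. Always $d=8$.
\end{itemize}
\end{theorem}

In particular, a canonical Hilbert space exists exactly when $\sigma$ is total and $(k_i)$ is one of the partitions counted by the second Rogers--Ramanujan identity.

\begin{remark}
The case $n=0$ is that of odd order. It contains the existence of the functor of \cite{GH1}, and is known by \cite{Is,Po,KT,Ly}. For vector spaces in characteristic two, the bound $4$ was proved in \cite{GH2}; see also \cite{BRW}. To our knowledge, the bound $4$ for all total symmetries of finite groups, the optimality of $8$, and the classification are new.
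\end{remark}

Without a symmetry the obstruction is unbounded. Let $d(H)$ be the order of the corresponding class for the whole group $\Aut(H)$, the projective Clifford group.

\begin{theorem}\label{C}
Let $V$ be finite of exponent $N$. Then $d(H)=2N$ if $n\ge2$ and $k_{n-1}=k_n$, and $d(H)=N$ otherwise.
\end{theorem}

\subsubsection{Unipotent groups}

Kazhdan asked for a canonical vector space attached to a coadjoint orbit of a unipotent group over a finite field (see \cite{GH1}). For $p$-groups of nilpotence class less than $p$, Kamgarpour and Thomas \cite{KT} attach such a space to each point of the orbit. In general there are no coadjoint orbits, and we use a substitute. For an irreducible representation $\rho$ of $G$, let $\Aut(G)_\rho$ be the stabilizer of its isomorphism class.

\begin{theorem}\label{D}
Let $G$ be a finite nilpotent group. To each irreducible representation $\rho$ there is canonically attached an $\Aut(G)_\rho$-set $\Omega(\rho)$ on which the inner automorphisms are transitive, with the following property. For $f\in\Omega(\rho)$, the class of the projective action of the stabilizer of $f$ on the space of $\rho$ is killed by $4$, and it vanishes if $|G|$ is odd. No other choice of such sets lowers the number $4$ for all $2$-groups.
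\end{theorem}

So $\rho$ in odd characteristic, and $\rho^{\otimes4}$ in characteristic two, has a model which is functorial in $(G,f)$, whatever the nilpotence class.

\subsection{The lattice $E_8$}

Theorem \ref{A} rests on the fact that $V\otimes E_8$ can be quantized with no anomaly. The real part is handled by the metaplectic double cover. The totally disconnected part has an invariant Lagrangian, because $E_8$ is hyperbolic over $\widehat\Z$. This step is a form of Polishchuk's argument with sums of four squares \cite{Po}, and is related to the role of self-dual codes in \cite{NRS}. The isometry $\Z^{8,1}\simeq E_8\oplus\langle-1\rangle$ then transfers the result to the eighth tensor power.

\subsection{The big cell}

For a finite $2$-group, the anomaly can be computed on any subgroup of odd index. We use a subgroup with an Iwahori type factorization: each element is a product of a multiplication, a substitution and a convolution. Its group law is governed by a one-dimensional Gauss sum, so the characters we need can be written down. Commutators of the same operators give matching lower bounds.

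\subsection{Structure of the paper}

Section \ref{weil_sec} relates anomalies, characters and canonical vector spaces. Section \ref{lca_sec} proves Theorem \ref{A}, Section \ref{fin_sec} proves Theorems \ref{B} and \ref{C}, and Section \ref{nil_sec} proves Theorem \ref{D}. The lemmas and propositions are proved in Appendix \ref{app}.

\section{The Weil representation}\label{weil_sec}

\subsection{The Heisenberg group}

Our convention is $hh'=\omega(v,v')h'h$ for $h,h'$ lying over $v,v'$. Let $\sigma$ be a symmetry. As in Mumford \cite{Mu}, call $h$ \underline{symmetric} if $\sigma(h)=h^{-1}$. The scalar $h\sigma(h)$ is multiplied by $z^2$ when $h$ is multiplied by $z\in\T$, so each $v\in V$ has exactly two symmetric lifts $\pm\tilde v$. If $\tilde u\tilde v=z\cdot\widetilde{u+v}$, then
\begin{equation}\label{sym}
z^2=\omega(u,v),\qquad \tilde u^m\tilde v^m=z^{m^2}(\widetilde{u+v})^m\quad(m\in\Z).
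\end{equation}
The first identity follows by applying $\sigma$. The second follows from the first and the formula $\tilde u^m\tilde v^m=\omega(u,v)^{m(m-1)/2}(\tilde u\tilde v)^m$.

\subsection{The Heisenberg representation}

A \underline{model} of $H$ is an irreducible unitary representation $(\pi,\cH)$ in which each $z\in\T$ acts as the scalar $z$.

\begin{theorem}[Stone--von Neumann--Mackey; see \cite{BK}]\label{svn}
Every Heisenberg group has a model, and any two models are unitarily equivalent.
\end{theorem}

\subsection{The Weil representation}

Let $\Gamma=\Aut(H,\sigma)$. A unitary operator $U$ \emph{implements} $g\in\Gamma$ if $U\pi(h)U^{-1}=\pi(gh)$ for all $h$. By Theorem \ref{svn}, these operators form a central extension
\[
1\to\T\to\tG\to\Gamma\to1.
\]
A character $\chi:\tG\to\T$ has \underline{weight} $d$ if $\chi(z)=z^d$ on $\T$. Such a character is a splitting of the push-out of the extension along $z\mapsto z^d$. It therefore exists if and only if $d(H,\sigma)$ divides $d$. Its kernel is then an extension of $\Gamma$ by $\mu_d$ which acts linearly on $\cH$.

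\subsection{The canonical vector space}\label{can_sub}

Fix $(H,\sigma,\cH)$ and a character $\chi$ of weight $d$. Let $(H',\sigma')$ be isomorphic to $(H,\sigma)$. An \underline{orientation} of a model $\cH'$ of $H'$ is a class, modulo $\ker\chi$, of unitary operators $\cH\to\cH'$ which implement an isomorphism $(H,\sigma)\to(H',\sigma')$.

Let $g:(H',\sigma')\to(H'',\sigma'')$ be an isomorphism, and let $\cH_L$, $\cH_M$ be oriented models of $H'$, $H''$. The operators $U:\cH_L\to\cH_M$ which implement $g$ and preserve the orientations form one $\mu_d$-orbit. Hence $T_{M,L}(g)=U^{\otimes d}$ is well defined, and
\[
T_{N,M}(g')\circ T_{M,L}(g)=T_{N,L}(g'g).
\]
For $g=1$ we get the intertwiners $T_{M,L}$. The systems of vectors compatible with them form a Hilbert space, and the operators $T_{M,L}(g)$ make this space a functor of $(H',\sigma')$. Conversely, a functorial model of $\cH^{\otimes d}$ gives a linear action $T$ of $\Gamma$, and $U\mapsto U^{\otimes d}T(g)^{-1}$ is a character of weight $d$.

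\section{Locally compact groups}\label{lca_sec}

\subsection{Quantization of $V\otimes E_8$}

Equip $\Lambda=\Z^9$ with the form $x\cdot y=\sum_{i\le8}x_iy_i-x_9y_9$. The vector $w=(1,\dots,1,3)$ satisfies $w\cdot w=-1$ and $x\cdot x\equiv x\cdot w\pmod 2$. Therefore $\Lambda=E\oplus\Z w$, where $E=w^\perp$ is even, unimodular and positive definite of rank $8$.

Fix a basis $b_1,\dots,b_8$ of $E$. Let $\alpha$ be the bilinear form on $E$ for which $\alpha(b_i,b_j)$ is $b_i\cdot b_j$ if $i>j$, is $\frac12b_i\cdot b_i$ if $i=j$, and is $0$ if $i<j$. Let $H_E(V)=(V\otimes E)\times\T$ be the central extension defined by the bimultiplicative cocycle
\[
(u\otimes x,\ v\otimes y)\mapsto\omega(u,v)^{\alpha(x,y)}.
\]
Its commutator pairing is $\omega(u,v)^{x\cdot y}$, so it is a Heisenberg group. The group $Sp(V)=\Aut(V,\omega)$ acts on it through the first coordinate.

\begin{proposition}\label{E8}
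The group $H_E(V)$ has a model $\cS$ with a linear unitary representation $\rho_E$ of $Sp(V)$ implementing this action.
\end{proposition}

The proof is in \S\ref{pfE8}.

\subsection{Proof of Theorem \ref{A}}

On $\mathcal M=\cH^{\otimes8}\otimes\overline\cH$ consider the operators
\[
W_x(\tilde v)=\pi(\tilde v^{x_1})\otimes\dots\otimes\pi(\tilde v^{x_8})\otimes\overline\pi(\tilde v^{x_9}),\qquad x\in\Lambda.
\]
The commutator of $W_x(\tilde u)$ and $W_y(\tilde v)$ is $\omega(u,v)^{x\cdot y}$. In the notation of (\ref{sym}),
\[
W_x(\tilde u)W_x(\tilde v)=z^{x\cdot x}\,W_x(\widetilde{u+v}).
\]
Changing the sign of $\tilde v$ leaves $W_x(\tilde v)$ unchanged for $x\in E$, and changes the sign of $W_w(\tilde v)$. Consequently
\[
\Big(\sum v_i\otimes b_i,\ z\Big)\mapsto z\,W_{b_1}(\tilde v_1)\cdots W_{b_8}(\tilde v_8),
\qquad z\tilde v\mapsto z^{-1}W_w(\tilde v)
\]
are commuting representations of $H_E(V)$ and $H$. They are continuous, since the symmetric element $(h\sigma(h))^{-1/2}h$ can locally be chosen continuously in $h$.

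Their images generate all the $W_x(\tilde v)$, because $W_{x+y}=W_xW_y$ and $\Lambda=E\oplus\Z w$. So $\mathcal M$ is irreducible under $H_E(V)\times H$. The quotient of this product by the diagonal $\T$ is a Heisenberg group, and Theorem \ref{svn} identifies $\mathcal M$ with $\cS\otimes\overline\cH$.

Let $U\in\tG$ implement $g$. Since $g$ preserves symmetric elements, the operators $U^{\otimes8}\otimes\overline U$ and $\rho_E(g)\otimes\overline U$ implement the same automorphism of $H_E(V)\times H$. Hence
\[
U^{\otimes8}\otimes\overline U=\chi(U)\cdot\rho_E(g)\otimes\overline U
\]
for a scalar $\chi(U)$. Both operators are multiplicative in $U$, so $\chi$ is a character. Its weight is $8$. \qed

\begin{remark}
For infinite $V$, the value $8$ occurs even for a total symmetry. Take the tensor product over $j\in\Z$ of copies of $L^2(\Z/4)$, relative to the vectors $f_j=\delta_0$ for $j\ge0$ and $f_j=(\delta_1+\delta_3)/\sqrt2$ for $j<0$. Each $f_j$ is an eigenvector of a Lagrangian in $(\Z/4)^2$. The tensor product is a model for the restricted product $V$ relative to these Lagrangians, and $x\mapsto-x$ in all factors gives a total symmetry.

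Let $\zeta=e^{2\pi i/8}$. Let $U$ act by $\zeta^{x^2}$ in the factors $j\ge0$ and by $\zeta^{x^2-1}$ in the others; each factor fixes $f_j$. Then $U$ and the shift lie in $\tG$, and their commutator is $\zeta^{\pm1}$. So every weight is divisible by $8$.
\end{remark}

\section{Finite groups}\label{fin_sec}

\subsection{Reduction to $2$-groups}\label{red}

We use the following standard facts for finite $V$ (cf.\ \cite{Mu}). One has $V\simeq A\times\widehat A$, and $\omega$ determines $H$. The group $H$ acts on the functions on $A$ by translations and characters, and $x\mapsto-x$ gives a total symmetry $\sigma_0$. The group $\Aut(H)$ is an extension of $Sp(V)$ by the group $V$ of inner automorphisms.

Since $\Ad(u)\sigma\Ad(u)^{-1}=\Ad(2u)\sigma$, the $V$-conjugacy classes of symmetries $\Ad(v)\sigma_0$ correspond to the cosets $v+2V$. The total symmetries correspond to $2V=V[2]^\perp$. The image of $\Gamma$ in $Sp(V)$ is the stabilizer of $v+2V$.

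All these objects split into an odd part and a $2$-primary part. Each of $d(H,\sigma)$ and $d(H)$ is the least common multiple of its values on the two parts.

If $|V|$ is odd, $\sigma$ is implemented by an involution of trace $1$, which is therefore central in $\tG$. The ratio of the determinants on its two eigenspaces is a character of weight $1$. This is the classical argument in odd order.

From now on $V$ is a $2$-group. The determinant has weight $\dim\cH$, so the anomaly is a power of $2$.

\subsection{A model in coordinates}

Let $\psi$ be the standard character of $\mathbb Q_2$, with kernel $\Z_2$. Put $\zeta=\psi(1/8)$ and $N_i=2^{k_i}$. For $u\in\Z_2^\times$ put
\[
\varepsilon(u)=(-1)^{(u-1)/2}=\zeta^{2(u-1)},\qquad\kappa(u)=(-1)^{(u^2-1)/8}.
\]
We use the classical evaluation, for $k\ge1$,
\begin{equation}\label{gauss}
\sum_{w\bmod2^k}\psi(uw^2/2^{k+1})=2^{k/2}\zeta^u\kappa(u)^k.
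\end{equation}

Let $A=\Z_2^n/\bigoplus N_i\Z_2$, with standard generators $e_i$. If $\ell=0$, put $X=A$. If $\ell>0$, choose an index $p$ with $k_p=\ell$ and put
\[
X=(\Z_2^n+\tfrac12e_p)\big/\textstyle\bigoplus N_i\Z_2.
\]
When $\ell=0$ there is no index $p$, and everything that refers to it is to be omitted.

Let $\cH=L^2(X)$. The group $H$ is generated by $\T$, the translations by $A$, and the multiplications by $\phi_\xi(x)=\psi(\sum\xi_ix_i/N_i)$, $\xi\in\Z_2^n$. The symmetry is implemented by $Pf(x)=f(-x)$.

Every $(H,\sigma)$ has this form. Indeed, let $v$ have the minimal order $2^\ell>1$ in its coset. Then $2^{\ell-1}v\notin2^\ell V=V[2^\ell]^\perp$, so $\omega(v,v')$ has order $2^\ell$ for some $v'\in V[2^\ell]$. The pair $v,v'$ spans an orthogonal summand $(\Z/2^\ell)^2$, and we may take $v=e_p$.

We need three families of elements of $\tG$.

\subsubsection{Multiplications}

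Let $B$ be the group of symmetric matrices $b$ with $N_ib_{ij}\in\Z_2$ and $N_ib_{ip}\in2\Z_2$ for all $i,j$. Let $B_0\subset B$ be the subgroup in which also $N_ib_{ij}\in2\Z_2$ whenever $k_i=k_j$. Denote by $q(b)$ the multiplication by $\psi(\frac12x^tbx)$.

Put $(y_i,m_i)=(x_i,k_i)$ for $i\ne p$, and $(y_p,m_p)=(2x_p,\ell+1)$. The group $q(B)$ is generated by
\[
M_i=\psi(y_i^2/2^{m_i+1}),\qquad M_{ij}=\psi(y_iy_j/2^{\min(m_i,m_j)})\quad(i\ne j).
\]
Put $Z=\psi(x_p/2)$. Let $Q$ be generated by $\T$, $Z$ and $q(B)$, and let $Q_0$ be generated by $\T$, $Z$ and $q(B_0)$.

\subsubsection{Convolutions}

Let $M_i'$ and $M_{ij}'$ act on $\phi_\xi$ by the scalars $\psi(-\xi_i^2/2N_i)$ and $\psi(-\xi_i\xi_j/\min(N_i,N_j))$. They generate a group $Q'$.

\subsubsection{Substitutions}

Put $r_{ij}=\max(1,N_i/N_j)$, except that $r_{ip}=\max(2,N_i/N_p)$ for $i\ne p$. The group
\[
D=\{a\in GL_n(\Z_2):a_{ij}\in r_{ij}\Z_2\}
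\]
acts on $X$, and we put $s(a)f=f\circ a^{-1}$. The group $s(D)$ normalizes $Q$, $Q_0$ and $Q'$.

\subsection{Relations}

For characters of $q(B)$ and $Q'$, we write $t_i,c_{ij},t_i',c_{ij}'$ for their values on $M_i,M_{ij},M_i',M_{ij}'$.

\begin{lemma}\label{inv}
Put $R_{ij}=2^{|m_i-m_j|}$, and call a pair $(i,j)$ of distinct indices exceptional if $i=p$ and $k_j>\ell$. A character of $q(B)$ is $D$-invariant if and only if:
\begin{itemize}
\item[(a)] $t_i^8=c_{ij}^2=1$;
\item[(b)] $c_{ij}=t_j^{R_{ij}}$ for non-exceptional $(i,j)$, and $t_j^{4R_{ij}}=1$ for exceptional $(i,j)$;
\item[(c)] $c_{jl}=1$ whenever $i,j,l$ are distinct, $(i,j)$ is not exceptional, and $m_i$ lies between $m_j$ and $m_l$, endpoints included.
\end{itemize}
The same holds for $Q'$, with $t',c',k$ in place of $t,c,m$, the exceptional pairs now being those with $i=p$ and $k_j\le\ell$.
\end{lemma}

\begin{lemma}\label{rel}
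Let $b\in B_0$, $\Delta_i=N_ie_ie_i^t$ and $u=1+N_ib_{ii}$. Then
\begin{equation}\label{R1}
M_i'\,q(b)=\zeta^{u-1}\kappa(u)^{k_i}\;q(b-u^{-1}b\Delta_ib)\;s(1+\Delta_ib)\;(M_i')^{1/u}.
\end{equation}
The operator $Z$ commutes with $M_i'$ for $i\neq p$, and
\begin{equation}\label{R2}
M_p'Z=\zeta^{-N_p}Z\,(M_p')^{N_p+1}.
\end{equation}
If $a\in D$ acts trivially on $A$, then
\begin{equation}\label{R3}
s(a)=\prod_i(M_i')^{(a-1)_{ip}}\qquad(s(a)=1\text{ if }\ell=0).
\end{equation}
\end{lemma}

Both lemmas are proved in \S\ref{pfrel}.

\subsection{Lower bounds}\label{low}

Let $\chi$ be a character of $\tG$ of weight $d\in\{1,2,4\}$. We show that it can exist only in the cases allowed by Theorem \ref{B}. Its values satisfy (a)--(c) of Lemma \ref{inv}.

For $i\ne p$, the Fourier transform $F$ in the variable $x_i$, with kernel $N_i^{-1/2}\psi(x_ix_i'/N_i)$, lies in $\tG$. It satisfies $F^4=1$ and $FM_iF^{-1}=(M_i')^{-1}$, and (\ref{gauss}) gives $(FM_i)^3=\zeta$. If $k_i=1$, then also $F^2=M_i^4=1$. Hence, for $i\ne p$,
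\begin{equation}\label{plane}
t_i'=t_i^{-1},\qquad t_i^4=(-1)^d,\qquad t_i^2=\zeta^{2d}\ \text{ if }k_i=1.
\end{equation}

\subsubsection{Total symmetries}

If $d=1$, every $t_j$ has order $8$, so $k_1\ge2$. By (a) and (b) we have $t_j^{2R_{ij}}=1$, so $|k_i-k_j|\ge2$ for $i\neq j$.

Suppose that $d=2$ and the sequence begins with $1,2,\dots,r,r$. Then $t_1^2=-1$, and $t_i^2=c_{i,i+1}=t_{i+1}^2$ for $i<r$. So $t_r^2=-1$, which contradicts $t_r=c_{r+1,r}=\pm1$.

\subsubsection{Positive level}

Since $PZP^{-1}=-Z$, the weight $d$ is even. Since $y_p$ is odd, $M_p^{N_p/2}=\psi(y_p^2/8)=\zeta$. Thus $t_p$ has order $2^h=2^{\ell+2}/d$, and $h\le3$ by (a).

If $k_j>\ell$, then $c_{jp}=t_p^{2^{k_j-\ell-1}}$. This number is $\pm1$ by (a), and it is $1$ by (c) if the value $k_j$ is repeated. Therefore
\begin{equation}\label{gap}
n_k=0\ \text{ for }\ell<k<\ell+h,\qquad n_{\ell+h}\le1.
\end{equation}
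Five pairs $(\ell,d)$ have $h\le3$. For $(1,4)$, condition (\ref{gap}) is all we need. The others give further restrictions.

\emph{The pair $(1,2)$.} If $k_j=1$ with $j\ne p$, the substitution $x_p\mapsto x_p+x_j$ takes $Z$ to $ZM_j^2$. Then $t_j^2=1$, contrary to (\ref{plane}). So $n_1=1$.

\emph{The pair $(2,4)$.} If $k_j=2$ with $j\ne p$, then $t_j^2=c_{pj}=t_p^2=-1$. A third index $i$ with $k_i=2$ would give $t_j=c_{ij}=\pm1$. An index with $k_i=1$ would give $t_j^2=c_{ij}=t_i^2=1$. So $n_2=1$ or $(n_1,n_2)=(0,2)$.

\emph{The pairs $(2,2)$ and $(3,4)$.} Here $t_p^4=-1$. Formula (\ref{R1}) with $q(b)=M_p$ reads
\[
M_p'M_p=\pm\zeta^2M_p^{1/3}s(a)(M_p')^{1/3},
\]
where $a$ multiplies $x_p$ by $3$. By (\ref{R3}), $s(a)^2=(M_p')^8$. Applying $\chi^2$ gives $(t_pt_p')^4=1$, so $t_p'$ has order $8$. For $(2,2)$ this contradicts (\ref{R2}), which gives $(t_p')^4=1$. For $(3,4)$ we have $c_{jp}'=(t_p')^{2^{|k_j-3|}}$. Then (a) forces $n_2=0$ and $n_3=1$, and (c) forces $n_1\le1$.

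\subsection{Upper bounds}

\begin{proposition}\label{crit}
Let $\chi^+,\chi^0,\chi'$ be characters of $Q,D,Q'$. Assume that $\chi^+$ has weight $d$, and that $\chi^+$ and $\chi'$ are $D$-invariant. Assume also that the two sides of each of (\ref{R1}), (\ref{R2}), (\ref{R3}) have the same value when these characters are applied factor by factor. Then $d(H,\sigma)$ divides $d$.
\end{proposition}

The proof is in \S\ref{pfcrit}. The following table specifies the characters we use.

\[
\begin{array}{c|c|c|c|c|c}
(\ell,d)&t_i&j\in J&t_i'&c_{ij}'=-1&\delta(a)\\ \hline
(0,1)&&&\zeta^{-1}\ (\text{all }i)&|k_i-k_j|=2&\kappa(\det a_{\{k_i\text{ odd}\}})\\
(0,2)&&&\zeta^2\ (i\le r)&j=i+1\le r&\varepsilon(\det a_{\{i>r\}})\\
(0,4)&&&&&1\\
(1,2)&t_p=\zeta^2&k_j=3&t_p'=\zeta^2&&\varepsilon(\det a)\\
(1,4)&t_p=-1&k_j=2&&&1\\
(2,4)&\zeta^2\ (k_i=2)&k_j=2,4&\zeta^2\ (k_i=2,\,i\ne p)&&\varepsilon(\det a_{\{k_i=2\}})\\
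(3,4)&t_p=\zeta&k_j=6&t_p'=\zeta&i=p,\ k_j=1&\kappa(a_{pp})
\end{array}
\]

Here $r\ge0$ is maximal with $k_i=i$ for all $i\le r$, and $a_I$ is the principal submatrix on the index set $I$. The set $J$ consists of the indices $j\ne p$ satisfying the stated condition, and is empty when $\ell=0$. We put $c_{pj}=-1$ for $j\in J$. All values $t_i,c_{ij},t_i',c_{ij}'$ not listed are $1$. Finally, put $\chi^+(z)=z^d$, $\chi^+(Z)=1$ and
\begin{equation}\label{chi0}
\chi^0(a)=\delta(a)\prod_{j\in J}(-1)^{a_{jp}/r_{jp}}.
\end{equation}

\begin{proposition}\label{tab}
Suppose that the value stated in Theorem \ref{B} divides $d$. Then the row $(\ell,d)$ defines characters satisfying the assumptions of Proposition \ref{crit}.
\end{proposition}

The proof is in \S\ref{pftab}. Theorem \ref{B} follows from this proposition, Theorem \ref{A} and \S\ref{low}. \qed

\subsection{Proof of Theorem \ref{C}}

Take $\sigma$ total. All total symmetries are $V$-conjugate, so the operators implementing $\Aut(H)$ form the group $H\tG$. The intersection $H\cap\tG$ is the preimage of $V[2]$. A $\Gamma$-invariant character $\theta$ of $H$ and a character of $\tG$ which agree on this intersection combine to a character of $H\tG$. Since $[H,H]=\mu_N$, every weight is divisible by $N$.

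For $V$ of odd order, combine $\theta(h)=h^N$ with the $N$-th power of the character of \S\ref{red}. For $N=2$ we have $\sigma=1$, and Theorem \ref{B} applies. It remains to treat $2$-groups with $N\ge4$.

Let $\chi$ be a character of $\tG$ of weight $4$. By (\ref{plane}) it is trivial on the $M_i^{N_i}$ and $(M_i')^{N_i}$, which are symmetric lifts of a basis of $V[2]$. By (\ref{sym}), $\chi(z\tilde v)=z^4$ for $v\in V[2]$. Also by (\ref{sym}), $\theta(z\tilde v)=z^{2N}$ is an invariant character of $H$. It combines with $\chi^{N/2}$, so $d(H)$ divides $2N$.

Suppose $k_{n-1}<k_n$. Let $\nu(v)=-1$ if $v$ has order $N$, and $\nu(v)=1$ otherwise. The group $V/V[N/2]$ is a plane over $\mathbb F_2$, so $\nu(u)\nu(v)\nu(u+v)=\omega(u,v)^{N/2}$. Hence $\theta(z\tilde v)=z^N\nu(v)$ is an invariant character. It combines with $\chi^{N/4}$, and $d(H)=N$.

Suppose $k_{n-1}=k_n$, and put $Y_i=\psi(x_i/N)$ for $i=n-1,n$. A substitution takes $Y_{n-1}$ to $Y_{n-1}Y_n$, and a translation takes $M_n$ to $\psi(1/2N)M_nY_n$. So $\psi(1/2N)$ is a product of commutators, and $d(H)=2N$. \qed

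\section{Canonical vector spaces for nilpotent groups}\label{nil_sec}

We prove Theorem \ref{D}. The reduction to Heisenberg groups which we use is standard; compare \cite{Ho,BD}.

\subsection{The set $\Omega(\rho)$}

Let $G_0=G$ act unitarily on the space $\cH_0$ of $\rho$. Suppose that $G_i$ acts irreducibly on $\cH_i$, with image $K$. The center $Z(K)$ consists of scalars.

If $K/Z(K)$ is not abelian, let $C$ be the intersection of the second center of $K$ with $Z(K)[K,K]$. This subgroup is characteristic. It is abelian, because the second center commutes with $[K,K]$. It is not central, because a nontrivial normal subgroup of the nilpotent group $K/Z(K)$ meets its center. Choose a joint eigenspace $\cH_{i+1}\subsetneq\cH_i$ of $C$, and let $G_{i+1}\subset G_i$ be its stabilizer. By Clifford's theorem, $G_{i+1}$ is irreducible on $\cH_{i+1}$, and $G_i$ permutes the choices transitively.

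The process stops at a step $e$ where $K/Z(K)$ is abelian. Then $H=\T K$ is a Heisenberg group with model $\cH_e$, and $H/\T$ is a subquotient of $G$. Let $\Omega(\rho)$ be the set of pairs consisting of a chain $\cH_0\supset\dots\supset\cH_e$ obtained in this way and a total symmetry $\sigma$ of $H$. The group $\Aut(G)_\rho$ acts on $\Omega(\rho)$ through its implementing operators. By \S\ref{red}, the inner automorphisms are transitive.

An operator which fixes a point of $\Omega(\rho)$ restricts on $\cH_e$ to an element of $\tG$. Pulling back a character given by Theorem \ref{B}, we get a character of weight $4$, and of weight $1$ if $|G|$ is odd.

\subsection{Optimality}

Take $V=\mathbb F_2^{2n}$ with $n\ge3$, let $G=\{h\in H:h^4=1\}$, and let $\rho$ be the Heisenberg representation. Then $\Aut(G)_\rho=\Aut(H)$. If the inner automorphisms are transitive on an $\Aut(H)$-set, each stabilizer maps onto $Sp(V)$. By irreducibility, it meets $V$ in $0$ or in $V$. The first case is impossible, because the extension $\Aut(H)$ of $Sp(V)$ by $V$ does not split (\cite{Gr}; see also \cite{Ga}). So the stabilizer is $\Aut(H)$, whose class has order $4$ by Theorem \ref{C}. \qed

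\appendix

\section{Proofs of statements}\label{app}

\subsection{Proof of Proposition \ref{E8}}\label{pfE8}

\textbf{Step 1.} Let $V$ be a real vector space, with $\omega=\exp(2\pi i\Omega)$. The symmetric part of the bilinear form $\Omega\otimes\alpha$ is the coboundary of an $Sp(V)$-invariant quadratic form. So $H_E(V)$ is equivariantly isomorphic to the usual Heisenberg group of $V\otimes E$. An orthonormal basis of $E\otimes\mathbb R$ identifies $V\otimes E$ with $V^8$. The Weil representation for $V$ is a representation of a double cover of $Sp(V)$ whose kernel acts by $\pm1$ \cite{We}. Its eighth tensor power is the required $\cS$.

\textbf{Step 2.} Let $V$ be totally disconnected and a union of compact subgroups. Then $V$ is a union of open profinite subgroups. Hence it is a $\widehat\Z$-module, and $\omega$ is $\widehat\Z$-bilinear with values in the roots of unity.

An even unimodular $\Z_p$-lattice of rank $8$ and determinant $1$ is hyperbolic, for every prime $p$. So $E\otimes\widehat\Z=C\oplus C'$, where $C$ and $C'$ are isotropic and have dual bases $c_i$, $c_i'$. We have $\alpha(c_i,c_i)=\frac12c_i\cdot c_i=0$. The maps $v\mapsto(v\otimes c_i,1)$ are therefore homomorphisms, and their images commute. They give an $Sp(V)$-equivariant splitting over $V\otimes C$, and likewise over $V\otimes C'$.

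Thus $H_E(V)$ is equivariantly isomorphic to the standard Heisenberg group of the dual pair $(V\otimes C,V\otimes C')$. Take $\cS=L^2(V\otimes C)$, with $Sp(V)$ acting by substitution. This action is unitary, since $Sp(V)$ preserves the self-dual Haar measure of $V$.

\textbf{Step 3.} In general, the identity component of $V$ is $\mathbb R^m\times K$, where $K$ is the maximal compact connected subgroup \cite[(9.14)]{HR}. The subgroup $K^\perp$ is open, so it contains the identity component. The quotient $V'=K^\perp/K$ is symplectic, with identity component $W\simeq\mathbb R^m$.

By \cite[(24.17)]{HR}, $W^\perp$ is the union of the compact subgroups of $V'$. So $W\cap W^\perp=0$, the space $W$ is symplectic, and $V'=W\oplus W^\perp$ with $W^\perp$ totally disconnected. All these subgroups are $Sp(V)$-invariant. The tensor product of the models from Steps 1 and 2 is a model $\cS'$ of $H_E(V')$, with a linear action $\rho'$ of $Sp(V)$.

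The open subgroup $H_1=(K^\perp\otimes E)\times\T$ of $H_E(V)$ maps equivariantly onto $H_E(V')$. Let $\cS$ be induced from the representation $\cS'$ of $H_1$. It is a Hilbert sum over the cosets of $H_1$. Since $H_1$ is the centralizer of $K\otimes E$, that group acts on the summands by distinct characters. The summands are permuted transitively and $\cS'$ is irreducible, so $\cS$ is irreducible. The required action is $(\rho_E(g)f)(h)=\rho'(g)f(g^{-1}h)$. \qed

\subsection{Proofs of Lemmas \ref{inv} and \ref{rel}}\label{pfrel}

\subsubsection{Lemma \ref{inv}}

By Gaussian elimination, $D$ is generated by diagonal matrices and the substitutions $x_i\mapsto x_i+r_{ij}x_j$. Scaling $x_i$ by a unit $u$ sends $M_i$ to $M_i^{u^2}$ and $M_{ij}$ to $M_{ij}^u$. This gives (a).

In the coordinates $y$, an elementary substitution is $y_i\mapsto y_i+2^{\max(0,m_i-m_j)}y_j$, or the square of this if $(i,j)$ is exceptional. The former acts by
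\[
M_i\mapsto M_iM_{ij}M_j^{R_{ij}},\qquad M_{ij}\mapsto M_{ij}M_j^{2R_{ij}},\qquad M_{il}\mapsto M_{il}M_{jl}^{R_{i;jl}},
\]
and fixes the other generators. Here
\[
\log_2R_{i;jl}=m_i-\min(m_i,m_j)-\min(m_i,m_l)+\min(m_j,m_l)
\]
is the distance from $m_i$ to the interval between $m_j$ and $m_l$. Given (a), invariance under this substitution or its square is equivalent to (b) and (c).

On $Q'$, the substitution $x_j\mapsto x_j+r_{ji}x_i$ acts, up to inversion, by $\xi_i\mapsto\xi_i+r_{ji}(N_i/N_j)\xi_j$. The coefficient is $2^{\max(0,k_i-k_j)}$, doubled when $i=p$ and $k_j\le\ell$. So the same computation applies. \qed

\subsubsection{Lemma \ref{rel}}

Write $N=N_i$ and $\Delta=\Delta_i$. Evaluating on the $\phi_\xi$ and using (\ref{gauss}), we find
\[
M_i'f(x)=\zeta^{-1}N^{-1/2}\sum_{w\bmod N}\psi(w^2/2N)f(x+we_i).
\]
Take $f=q(b)\phi_\xi$ and put $\eta=(\xi_j/N_j)_j$. The summand is
\[
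f(x)\,\psi\big(uw^2/2N+w(bx+\eta)_i\big),
\]
and $N(bx+\eta)_i\in\Z_2$. Completing the square gives
\[
M_i'f(x)=\zeta^{u-1}\kappa(u)^{k_i}f(x)\,\psi\big(-(bx+\eta)^t\Delta(bx+\eta)/2u\big).
\]
Since $(\Delta b)^2=(u-1)\Delta b$, we have $(1+\Delta b)^{-1}=1-u^{-1}\Delta b$. Expanding the last factor now yields (\ref{R1}).

The statements about $Z$ follow from $Z\phi_\xi=\phi_{\xi+N_pe_p/2}$. If $a$ acts trivially on $A$, it acts on $X$ as the translation by $\frac12(a-1)e_p\in A[2]$. The translation by $\frac12N_ie_i$ is $(M_i')^{N_i}$, and (\ref{R3}) follows. \qed

\subsection{Proof of Proposition \ref{crit}}\label{pfcrit}

\textbf{Step 1. A subgroup of odd index.} The groups
\[
V_k=V[2^k]\big/\big(V[2^{k-1}]+2V[2^{k+1}]\big)
\]
are symplectic $\mathbb F_2$-spaces of dimension $2n_k$ under $\omega^{2^{k-1}}$. The translation subgroup $A\subset V$ defines Lagrangians $A_k\subset V_k$. Let $\cP\subset\tG$ be the stabilizer of all the $A_k$. It contains $Q_0$, $s(D)$ and $Q'$.

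The image of $\Gamma$ in $\prod_kSp(V_k)$ is the stabilizer of the class $\bar e_p\in V_\ell$, or everything if $\ell=0$. Indeed, $\Gamma$ fixes this class, and any element fixing it has a block diagonal lift to $Sp(V)$, which preserves $e_p+2V$. So $[\tG:\cP]$ is the number of tuples of Lagrangians whose $\ell$-th member contains $\bar e_p$. This is a product of numbers $2^j+1$ with $j\geq1$, and is odd.

\textbf{Step 2. Factorization.} We claim that $\cP=Q_0\,s(D)\,Q'$. Let $g\in\cP$. The component $A\to A$ of its action on $V$ is invertible on each $A_k$, hence invertible. So $gA$ is the graph of a map $A\to\widehat A$.

The function $f=g\cdot1$ is a joint eigenvector for the preimage of $gA$ in $H$. Thus every translate of $f$ is a unimodular multiple of some $\phi_\xi f$. It follows that
\[
f(x)=z\,\psi(\tfrac12x^tbx+\lambda^tx),\qquad z\in\T,
\]
with $b$ symmetric and $N_ib_{ij}\in\Z_2$. As $g$ commutes with $P$ up to a scalar, $f(-x)/f(x)$ is constant, so $2\lambda\in\Z_2^n$. Then $\psi(\lambda^tx)$ is a monomial in $Z$ and the $M_j^{N_j}$, $j\neq p$. Periodicity of $f$ gives $N_ib_{ip}\in2\Z_2$, and $gA_k=A_k$ gives $b\in B_0$. Hence $f\in Q_0$.

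The operator $f^{-1}g$ fixes $1$, so it normalizes the group of translations. It induces an automorphism of $A$ preserving $e_p+2A$, which we lift to $a\in D$. Then $m=s(a)^{-1}f^{-1}g$ fixes $1$ and commutes with translations and with $P$. Its eigenvalue on $\phi_\xi$ is an even quadratic function of $\xi$, equal to $1$ at $0$. So $m\in Q'$, which proves the claim. Note that $g$ determines $f$ and the action of $a$ on $A$.

\textbf{Step 3. The character.} Put $\chi(f\,s(a)\,m)=\chi^+(f)\chi^0(a)\chi'(m)$. This is well defined by the assumption on (\ref{R3}). The elements $h\in\cP$ with $\chi(hg)=\chi(h)\chi(g)$ for all $g\in\cP$ form a subgroup. It contains $Q_0$, and it contains $s(D)$ by the invariance of $\chi^+$.

We show that it contains $M_i'$. By the invariance of $\chi'$, the function $\chi$ is multiplicative under right multiplication by $s(D)Q'$. So it suffices to take $g=q(b)$ or $g=Zq(b)$ with $b\in B_0$. The first case is the assumption on (\ref{R1}). The second reduces to the first by the assumption on (\ref{R2}), since $(M_p')^{N_p}\in s(D)$.

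The $D$-conjugates of the $M_i'$ generate $Q'$, by the formulas in \S\ref{pfrel}. Hence $\chi$ is a character of $\cP$ of weight $d$. By restriction and corestriction, $d(H,\sigma)$ divides $d\cdot[\tG:\cP]$. Being a power of $2$, it divides $d$. \qed

\subsection{Proof of Proposition \ref{tab}}\label{pftab}

Note that in row $(0,2)$ the hypothesis says that $r=n$ or $k_{r+1}\ge r+2$.

\textbf{Step 1. The characters $\chi^+$ and $\chi'$.} A function $q(b)$ or $Zq(b)$ can be constant only if $b$ is integral. In that case
\[
q(b)=\zeta^{b_{pp}}\prod_{j\ne p}(-1)^{(b_{jj}+b_{jp})x_j}.
\]
So the relations among the generators of the abelian group $Q$ follow from
\begin{gather*}
M_j^{2N_j}=M_{jl}^{\min(N_j,N_l)}=1\quad(j,l\ne p),\\
M_p^{N_p/2}=\zeta,\qquad M_{pj}^{\min(N_j/2,N_p)}=M_j^{N_j},\qquad Z^2=-1.
\end{gather*}
In each row, $t_p^{N_p/2}=\zeta^d$ and $t_j^{N_j}=1$ for $j\ne p$. Also $k_j\ge2$ for $j\in J$, and $d$ is even if $\ell>0$. Hence $\chi^+$ is well defined. The group $Q'$ has only relations of the first kind, for all indices, and the table satisfies them.

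Conditions (a) and (b) of Lemma \ref{inv} hold by substituting the values. For instance, in the four rows with $\ell>0$, the number $t_p^{R_{jp}}$ is $-1$ for $j\in J$ and $1$ for the other $j\neq p$. Condition (c) holds for the following reason. When $j\in J$, no third $m_i$ lies between $m_j$ and $m_p$. When $c_{jl}'=-1$, no third $k_i$ lies between $k_j$ and $k_l$. Finally, $Z\circ a=\pm Z\prod_{j\ne p}M_j^{N_ja_{pj}}$, on which $\chi^+$ is $1$. So $\chi^+$ and $\chi'$ are $D$-invariant.

\textbf{Step 2. The character $\chi^0$.} Suppose that $2^e$ divides $r_{ij}r_{ji}$ for all $i\in I$ and $j\notin I$. Then $a\mapsto\det a_I\bmod2^e$ is multiplicative. Indeed, in the Cauchy--Binet expansion of $\det(aa')_I$, each monomial outside $\det a_I\det a_I'$ contains a cycle of entries through some $i\in I$ and some $j\notin I$. The product along this cycle is divisible by $r_{ij}r_{ji}$. This criterion applies in every row, with $e=2$ for $\varepsilon$ and $e=3$ for $\kappa$. So $\delta$ is a character.

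Let $j\in J$. No third $m_l$ lies between $m_j$ and $m_p$, so $r_{jl}r_{lp}/r_{jp}=R_{l;jp}$ is even for $l\ne j,p$. Moreover, $a$ is block triangular modulo $2$ with $\{j\}$ and $\{p\}$ among the blocks, so $a_{jj}$ and $a_{pp}$ are odd. Hence $a_{jp}/r_{jp}\bmod2$ is additive, and $\chi^0$ is a character.

\textbf{Step 3. Relations (\ref{R2}) and (\ref{R3}).} The first requires $(t_p')^{N_p}=\zeta^{dN_p}$. Both sides are $-1$ in row $(1,2)$, and $1$ in the other rows with $\ell>0$.

For the second, let $a$ act trivially on $A$, so that $N_i$ divides the $i$-th row of $a-1$. For $j\in J$ the number $2r_{jp}$ divides $N_j$, so $\chi^0(a)=\delta(a)$. In row $(1,2)$ both sides of (\ref{R3}) have the value $\varepsilon(a_{pp})$. In all other rows both have the value $1$.

\textbf{Step 4. Relation (\ref{R1}).} Let $\beta_j,\beta_{jl}\in\Z_2$ be the coordinates of $b$, so that $q(b)=\prod M_j^{\beta_j}\prod M_{jl}^{\beta_{jl}}$. If $i\ne p$, expanding $q(b\Delta_ib)=\psi\big(\frac12N_i(bx)_i^2\big)$ gives
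\[
q(b\Delta_ib)=M_i^{\beta_i^2}\prod_{j\ne i}M_{ij}^{\beta_i\beta_{ij}}M_j^{R_{ij}\beta_{ij}^2}\prod_{\substack{j<l\\ j,l\ne i}}M_{jl}^{R_{i;jl}\beta_{ij}\beta_{il}}.
\]
Here $\beta_i$ is even and $t_i^4=1$. By (a)--(c), $\chi^+$ takes the value $c_{ip}^{\beta_{ip}}$ on this element. The matrix $1+\Delta_ib$ differs from the identity only in row $i$, and its $(i,p)$ entry is $r_{ip}\beta_{ip}$. So this value cancels the product over $J$ in (\ref{chi0}).

If $i=p$, that product is $1$. In $q(b\Delta_pb)$, the exponent of $M_p$ is $(u-1)^2/2$, and the exponent of $M_{pj}$ is the even number $(u-1)\beta_{pj}$. For $j\neq p$ with $k_j=\ell$, the exponent of $M_j$ is $4\beta_{pj}^2$. So $\chi^+$ takes the value $t_p^{(u-1)^2/2}$.

Since $u^{-1}\equiv u\pmod8$, the condition on (\ref{R1}) becomes
\[
\zeta^{d(u-1)}\,\kappa(u)^{dk_i}\,\delta(1+\Delta_ib)\,(t_i')^{u-1}=
\begin{cases}t_p^{-2}&\text{if }i=p\text{ and }u\equiv3\pmod4,\\ 1&\text{otherwise.}\end{cases}
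\]
The minor $\det(1+\Delta_ib)_I$ is $u$ if $i\in I$, and $1$ otherwise. For $i\ne p$, the left side is therefore $1$ in every row. For $i=p$, it is $\varepsilon(u)$ in rows $(1,2)$ and $(2,4)$, and $1$ in row $(1,4)$. In row $(3,4)$ it is $\kappa(u)\zeta^{u-1}$, which equals $1,\zeta^{-2},1,\zeta^{-2}$ for $u\equiv1,3,5,7\pmod 8$. In each case this is the right side. \qed

\end{document}
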